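\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\CO{{\mathcal O}}
\def\CS{{\mathcal S}}
\def\CD{{\mathcal D}}
\def\CG{{\mathcal G}}
\def\CN{{\mathcal N}}
\def\<{\langle}
\def\>{\rangle}
\def\db{\bar\partial}
\def\np{\nabla_{\!\perp}}
\def\wt{\widetilde}

\title[The null condition on long range space-times]{The null condition on long range asymptotically flat space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study quadratic quasilinear wave systems on $(\R^{1+d},g)$, $d\geq3$, where $g$ is non-trapping and tends to the Minkowski metric like $\<x\>^{-\rho}$. The exponent $\rho>0$ is arbitrary. The metric has no symmetry, it may be far from flat in a bounded region, and it may depend on time without converging. We prove that the local energy estimate for the linear equation implies global existence for small data, under the null condition if $d=3$ and for every quadratic derivative nonlinearity if $d\geq4$. In particular, the global existence theorem of Christodoulou and Klainerman extends to these systems on every non-trapping long range asymptotically Euclidean manifold $(\R^3,\mathfrak g)$.
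\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the global existence of small solutions of quadratic wave equations on backgrounds which become flat arbitrarily slowly. In Minkowski space, small solutions are global if $d\geq4$ (Klainerman \cite{Kl85}). If $d=3$, they may blow up (John \cite{Jo}), but they are global when the nonlinearity satisfies the null condition (Christodoulou \cite{Ch}, Klainerman \cite{Kl86}).

Keel, Smith and Sogge \cite{KSS} showed how to base such results on weighted $L^2$ estimates in space-time. Bony and H\"afner \cite{BH} obtained these estimates on non-trapping manifolds $(\R^d,\mathfrak g)$ with $\mathfrak g-\mathrm{Id}=\CO(\<x\>^{-\rho})$, for all $\rho>0$. Their nonlinear results need more decay: $\rho>1$ for global existence if $d\geq4$, and $\rho\geq1$ for long time existence if $d=3$. Almost global existence is studied in \cite{SW,Wa}. Wang and Yu \cite{WY} proved global existence under the null condition for small metric perturbations with $\rho>1$, and asked about general non-trapping metrics and time dependent ones. Time dependent backgrounds are treated by Yang \cite{Ya} and by Looi and Tohaneanu \cite{LT}, and black hole type backgrounds in \cite{Lu,DHRT,Hi}. To our knowledge, the non-radial part of the metric decays at least like $|x|^{-1}$ in all these nonlinear results. Slower decay is known to be admissible for the Einstein vacuum equations near Minkowski space (Shen \cite{Sh}), whose geometric structure is not available for a general system.

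The threshold $\rho=1$ has a geometric origin. Below it, the light cones drift away from the flat ones by $|x|^{1-\rho}$, and the rotations produce commutators $\CO(|x|^{-\rho})\partial^2$ which no local energy estimate can absorb. A natural remedy is to use rotations tangent to the true cones, as Christodoulou and Klainerman do in \cite{CK} (see also \cite{Ke,OS}, and \cite{IK} for eikonal equations in long range scattering). If the metric keeps oscillating in time, this creates a new difficulty. The density of the cones does not tend to a constant at infinity, so the metric is no longer asymptotically flat in null coordinates.

We therefore use the true cones to commute, and the flat ones to multiply. After a conjugation, the only long range term left in the commutators is small and purely angular. It is controlled by the $r^p$ estimate of Dafermos and Rodnianski \cite{DR} with $p<\rho/2$. The same estimate handles the null forms, as in \cite{Ya,FM}. It also shows that little energy comes back from infinity, which gives the high frequency estimates without any smallness of $\partial_tg$.

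We now give the hypotheses. Let $g$ be a smooth Lorentzian metric on $\R_t\times\R^d_x$, $d\geq3$, of signature $(-,+,\dots,+)$, with bounded coefficients and $g^{00}\leq-c<0$. We write $m$ for the Minkowski metric, $\partial=(\partial_t,\partial_x)$ and $B_R=\{|x|\leq R\}$. Repeated indices $i,j,l$ are summed from $0$ to $d$. We assume that, for some $\rho>0$,
\begin{equation}\tag{H1}\label{H1}
\forall\alpha\in{\mathbb N}^{1+d}\qquad\partial^\alpha(g^{ij}-m^{ij})=\CO(\<x\>^{-\rho-|\alpha|}),
\end{equation}
uniformly in $t$, and that $g$ is non-trapping:
\begin{equation}\tag{H2}\label{H2}
\text{for each $R$, there is $T(R)$ such that no null geodesic stays in $B_R$ for a time $>T(R)$.}
\end{equation}
The last hypothesis is the local energy estimate. For all $s>1/2$ and $R>0$, the forward solution of $\Box_gv=f\in C_0^\infty(\R^{1+d})$ satisfies
\begin{equation}\tag{H3}\label{H3}
\Vert\partial v\Vert_{L^2(\R\times B_R)}\leq C_{s,R}\Vert\<x\>^sf\Vert_{L^2(\R^{1+d})}.
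\end{equation}

We consider, for $u$ with values in $\R^n$, the system
\begin{equation}\label{NLW}
\left\{\begin{aligned}
&\Box_gu+H^{ij}(t,x,\partial u)\partial_i\partial_ju=Q(t,x,\partial u),\\
&(u_{\vert t=0},\partial_tu_{\vert t=0})=(u_0,u_1).
\end{aligned}\right.
\end{equation}
The scalar functions $H^{ij}=H^{ji}$ and the vector $Q$ are smooth for $\pi=\partial u$ near $0$. They satisfy $\partial_{t,x}^\alpha\partial_\pi^\beta(H,Q)=\CO(\<x\>^{-|\alpha|})$ and
\begin{equation*}
H^{ij}=H^{ijl}_J(t,x)\partial_lu^J+\CO(|\partial u|^2),\qquad
Q=Q^{ij}_{JK}(t,x)\partial_iu^J\partial_ju^K+\CO(|\partial u|^3).
\end{equation*}
Let $\ell=(1,-x/|x|)$. The \emph{null condition} is
\begin{equation}\tag{N}\label{N}
\partial^\alpha\big(H^{ijl}_J\ell_i\ell_j\ell_l\big),\ \partial^\alpha\big(Q^{ij}_{JK}\ell_i\ell_j\big)=\CO(|x|^{-\rho-|\alpha|})\quad\text{for }|x|\geq1\text{ and all }\alpha .
\end{equation}
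For constant coefficients this is the classical condition. It also holds for the form $g^{ij}\partial_iu^J\partial_ju^K$. Finally, $\db_j=\partial_j-\ell_j\partial_t$ are the derivatives tangent to the outgoing flat cones. The main result is as follows.

\begin{theorem}\sl\label{T1}
Assume \eqref{H1}, \eqref{H2} and \eqref{H3}, with any $\rho>0$. Let $N=2\lfloor d/2\rfloor+3$. There are $\delta_0>0$ and $\nu>1/2$ with the following property. Let $u_0,u_1\in C_0^\infty(\R^d)$ satisfy
\begin{equation*}
\delta:=\Vert\<x\>^{N+2}u_0\Vert_{H^{N+1}}+\Vert\<x\>^{N+2}u_1\Vert_{H^N}\leq\delta_0 .
\end{equation*}

$i)$ If $d=3$ and \eqref{N} holds, then \eqref{NLW} has a unique solution $u\in C^\infty([0,+\infty[\times\R^3)$.

$ii)$ If $d\geq4$, the same is true on $[0,+\infty[\times\R^d$ without the condition \eqref{N}.

\noindent In both cases, with norms taken on $[0,+\infty[\times\R^d$,
\begin{equation}\label{decay}
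\big\Vert\<x\>^{\frac{d-1}2}\partial u\big\Vert_{L^\infty}+\Vert\<x\>^{-\nu}\partial u\Vert_{L^2}+\Vert\<x\>^{\nu-1}\db u\Vert_{L^2}\lesssim\delta .
\end{equation}
\end{theorem}

For $g=-dt^2+\mathfrak g$, with $\mathfrak g$ independent of $t$ and non-trapping, \eqref{H3} holds for all $\rho>0$. This is \cite[Proposition 4.6 $ii)$]{BH}, in the numbering of the arXiv version, after undoing the unitary transform used there. In this case \eqref{H2} follows from the absence of trapped geodesics by compactness. We thus obtain an unconditional statement.

\begin{corollary}\sl\label{C1}
Let $\mathfrak g$ be a non-trapping Riemannian metric on $\R^d$ with $\partial_x^\alpha(\mathfrak g_{jk}-\delta_{jk})=\CO(\<x\>^{-\rho-|\alpha|})$ for some $\rho>0$. Then the conclusions of Theorem \ref{T1} hold for $g=-dt^2+\mathfrak g$.
\end{corollary}

\begin{remark}\sl
$i)$ The hypothesis \eqref{H3} is also known for small time dependent long range perturbations of $m$ (Metcalfe and Tataru \cite{MT}). For $d=3$, it is known for non-trapping metrics which are stationary or vary slowly in time, when $\partial_t$ is uniformly timelike (Metcalfe, Sterbenz and Tataru \cite{MST}). Theorem \ref{T1} itself needs neither slow variation nor that $\partial_t$ be timelike.

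$ii)$ By \cite{Jo}, the condition \eqref{N} cannot be removed from part $i)$. We do not treat trapping metrics, nor nonlinearities containing $u$ itself.
\end{remark}

The proof rests on a linear estimate with vector fields. Put $r=|x|$ and let $\Omega$ denote any of the rotations $x_j\partial_k-x_k\partial_j$. In a region $r\geq R$, we construct a family $\{Z\}$ of first order operators. Two of them replace $\partial_t\mp\partial_r$, and the others have the form $\Omega+\CO(r^{1-\rho})\partial+\CO(r^{-\rho})$.

\begin{theorem}\sl\label{T2}
Assume \eqref{H1}, \eqref{H2} and \eqref{H3} with $\rho>0$, and let $N\geq1$. There are $R>0$ and $\nu>1/2$ such that the forward solution of $\Box_gu=f\in C_0^\infty(\R^{1+d})$ satisfies
\begin{multline*}
\Vert u\Vert_{H^{N+1}(r\leq4R)}+\sum_{|\alpha|\leq N}\big\Vert r^{-\nu}|\partial Z^\alpha u|+r^{\nu-1}|\db Z^\alpha u|\big\Vert_{L^2(r\geq4R)}\\
\lesssim\Vert f\Vert_{H^N(r\leq4R)}+\sum_{|\alpha|\leq N}\Vert r^\nu Z^\alpha f\Vert_{L^2(r\geq3R)},
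\end{multline*}
where all the norms are space-time norms.
\end{theorem}

The plan of the paper is the following. Section \ref{s2} introduces the operators $Z$ and computes their commutators with $\Box_g$. Section \ref{s3} contains a multiplier estimate and a high frequency estimate. They are combined in Section \ref{s4} to prove a version of Theorem \ref{T2} which allows a quasilinear perturbation. Theorem \ref{T1} is proved in Section \ref{s5}. The eikonal equation is solved in Appendix \ref{sA}.

\section{The geometric setting}\label{s2}

Decreasing $\rho$ preserves the hypotheses, so we assume $\rho\leq1/2$. We set
\begin{equation*}
p=\rho/3,\qquad\nu=(1+p)/2,\qquad\kappa=(d-1)/2,\qquad k_d=\lfloor d/2\rfloor+1 .
\end{equation*}
We write $\omega=x/r$ and $L=\partial_t+\partial_r$, and $\np$ is the angular part of $\nabla_x$. Then $|\db v|^2=|Lv|^2+|\np v|^2$. The integer $N$ is fixed, and symbol estimates are only claimed up to a fixed large order depending on $N$ and $d$. Let $R$ be a large parameter and $\varepsilon=R^{-\rho}$. \emph{In this section we work in $\{r\geq R\}$, and all constants are independent of $R$.}

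\subsection{The light cones}

The following proposition is proved in Appendix \ref{sA}.

\begin{proposition}\sl\label{Peik}
For $R$ large, there are smooth functions $\tau_\pm(q,x)$, $q\in\R$, $|x|\geq R$, such that the hypersurfaces $t=q\pm(r+\tau_\pm(q,x))$ are null for $g$ and, for $k\geq1$,
\begin{equation}\label{eik}
|\partial_x^\alpha\tau_\pm|\lesssim r^{1-\rho-|\alpha|},\qquad
|\partial_x^\alpha\partial_q^k\tau_\pm|\lesssim\varepsilon r^{-|\alpha|},\qquad
|\partial_x^\alpha\partial_r\partial_q^k\tau_\pm|\lesssim r^{-1-\rho-|\alpha|}.
\end{equation}
\end{proposition}

Each of these two families foliates $\{r\geq R\}$ and defines a function $q_\pm(t,x)$. From now on, $\tau_\pm$ and its derivatives are evaluated at $q=q_\pm$. We have $g(dq_\pm,dq_\pm)=0$ and
\begin{equation}\label{dq}
\lambda_\pm\,dq_\pm=dt\mp(dr+d_x\tau_\pm),\qquad\lambda_\pm:=1\pm\partial_q\tau_\pm=1+\CO(\varepsilon).
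\end{equation}
In general $\lambda_\pm-1$ does not decay as $r\to\infty$.

Let $Y_\pm$ and $\wt\Omega$ be the vector fields which read $\partial_{q_\pm}$ and $\Omega$ in the coordinates $(q_+,q_-,\omega)$. With $\sigma=2+\partial_r\tau_++\partial_r\tau_-$ and $c_\Omega=-(\Omega\tau_++\Omega\tau_-)/\sigma$, \eqref{dq} gives
\begin{equation}\label{fields}
Y_\pm=\frac{\lambda_\pm}\sigma\big((1+\partial_r\tau_\mp)\partial_t\mp\partial_r\big),\qquad
\wt\Omega=\Omega+\big((1+\partial_r\tau_+)c_\Omega+\Omega\tau_+\big)\partial_t+c_\Omega\partial_r .
\end{equation}
Any of these fields is denoted by $\wt Z$. Let $\CS$ be the algebra of functions $f$ such that all the $\wt Z^\alpha f$ are bounded, uniformly in $R$. It contains the functions $f(t,x)$ with $\partial^\alpha f=\CO(r^{-|\alpha|})$, and the functions $f(q_\pm,x)$ with $\partial_q^k\partial_x^\alpha f=\CO(r^{-|\alpha|})$. Indeed, by \eqref{eik} and \eqref{fields}, the algebra generated by these functions and $1/\sigma$ is stable under the $\wt Z$. In the rest of this section, $\CO(r^s)$ stands for an element of $r^s\CS$. In particular,
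\begin{equation}\label{small}
\wt Zr=\CO(r^{1-\rho}),\qquad\lambda_\pm-1\in\varepsilon\CS,\qquad r^{-\rho}\CS\subset\varepsilon\CS .
\end{equation}

\subsection{The commutation operators}

We commute with $Z=r^{-\kappa}\wt Zr^\kappa$. These operators are named $Z_\pm$ and $Z_\Omega$, and $Z^\alpha$ is a product of $|\alpha|$ of them. We have $Z_\pm=Y_\pm+\CO(r^{-1})$, $Z_\Omega=\wt\Omega+\CO(r^{-\rho})$ and $[Z,f]=\wt Zf$ for a function $f$. The $Z_\pm$ commute with all the $Z$, and the $Z_\Omega$ have the commutation relations of the rotations.

Let $\CD$ be the $\CS$-module of operators generated by the $\partial_j$ and $r^{-1}$. Let $\CG\subset\CD$ be the module of \emph{good} operators, generated by the $\db_j$, $r^{-1}$ and the $r^{-\rho}\partial_j$.

\begin{lemma}\sl\label{Lmod}
We have $[Z,\CD]\subset\CD$ and $[Z,\CG]\subset\CG$. Every element of $\CD$ is a combination of $1$ and the $Z$ with coefficients in $\CS$.
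\end{lemma}

\begin{proof}
By \eqref{fields}, $Y_-=(\lambda_-/\sigma)L+\CO(r^{-\rho})\partial_t$ and $r^{-1}\wt\Omega=r^{-1}\Omega+\CO(r^{-\rho})\partial$. Moreover $\partial_t$ and $\partial_r$ are combinations of $Y_\pm$ over $\CS$. Thus $\CD$ is generated by $Z_\pm$, $r^{-1}Z_\Omega$, $r^{-1}$, and $\CG$ is generated by $Z_-$, $r^{-1}Z_\Omega$, $r^{-1}$, $r^{-\rho}Z_+$. The lemma is clear for these generators.
\end{proof}

\begin{proposition}\sl\label{Pbox}
There is a function $\Lambda=-\lambda_+\lambda_-/4+\CO(r^{-\rho})$ such that
\begin{equation}\label{box}
\Lambda\Box_g=Z_+Z_-+\Lambda r^{-2}\Big(\sum Z_\Omega^2-\kappa(\kappa-1)\Big)+r^{-1-\rho}{\mathcal E},
\end{equation}
where ${\mathcal E}$ is a finite sum of operators $PZ$ and $P$ with $P\in\CD$.
\end{proposition}

\begin{proof}
We write $\Box_g$ in the coordinates $(q_+,q_-,\omega)$. There is no term $Y_\pm^2$, since the $dq_\pm$ are null. By \eqref{H1} and \eqref{dq}, $g(dq_\pm,d\omega)=\CO(r^{-1-\rho})$, and the angular coefficients are the flat ones up to $\CO(r^{-2-\rho})$. Hence, with $\Lambda^{-1}=2g(dq_+,dq_-)$,
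\begin{multline}\label{box2}
\Box_g=\Lambda^{-1}Y_+Y_-+(\Box_gq_+)Y_++(\Box_gq_-)Y_-+r^{-2}\sum\wt\Omega^2\\
+\CO(r^{-1-\rho})Y_\pm\wt\Omega+\CO(r^{-2-\rho})\wt\Omega\wt\Omega+\CO(r^{-2-\rho})\wt\Omega .
\end{multline}
The form of $\Lambda$ follows from \eqref{dq}.

Since $dq_\pm$ is null, \eqref{eik} gives
\begin{equation*}
\lambda_\pm\,g(d\lambda_\pm,dq_\pm)=\pm\partial_r\partial_q\tau_\pm\cdot(\mp1)+\CO(r^{-\rho})\nabla_x\partial_q\tau_\pm=\CO(r^{-1-\rho}).
\end{equation*}
We take the divergence of \eqref{dq}. The terms in which $q_\pm$ is differentiated inside $\lambda_\pm$ or $d_x\tau_\pm$ are multiples of $g(d\lambda_\pm,dq_\pm)$. Therefore $\lambda_\pm\Box_gq_\pm=\mp2\kappa/r+\CO(r^{-1-\rho})$. As $Y_\pm r=\mp\lambda_\pm/\sigma$, this reads
\begin{equation*}
\Lambda\Box_gq_\pm=\kappa r^{-1}Y_\mp r+\CO(r^{-1-\rho}).
\end{equation*}
On the other hand, $Y_+Y_-r=Y_+(\lambda_-/\sigma)=\CO(r^{-1-\rho})$ by \eqref{eik}, and $(Y_+r)(Y_-r)=\Lambda+\CO(r^{-\rho})$. Thus
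\begin{equation*}
Z_+Z_-=Y_+Y_-+\kappa r^{-1}\big((Y_-r)Y_++(Y_+r)Y_-\big)+\kappa(\kappa-1)\Lambda r^{-2}+\CO(r^{-2-\rho}).
\end{equation*}
It remains to substitute $\wt\Omega=Z_\Omega-\kappa\wt\Omega\log r$ in \eqref{box2}. We have $\wt\Omega\log r=\CO(r^{-\rho})$ and $Y_\pm\wt\Omega\log r=\wt\Omega Y_\pm\log r=\CO(r^{-1})$. So all the resulting errors, and the second line of \eqref{box2}, have the form $r^{-1-\rho}{\mathcal E}$.
\end{proof}

For a function $u$, we define the pointwise quantities
\begin{equation}\label{DG}
\begin{aligned}
D_k&=\sum_{|\alpha|\leq k}\big(|\partial Z^\alpha u|+r^{-1}|Z^\alpha u|\big),\\
G_k&=\sum_{|\alpha|\leq k}\big(|\db Z^\alpha u|+r^{-1}|Z^\alpha u|+r^{-\rho}|\partial Z^\alpha u|\big).
\end{aligned}
\end{equation}
By Lemma \ref{Lmod}, $|Z^\alpha PZ^\beta u|$ is bounded by $CD_{|\alpha|+|\beta|}$ if $P\in\CD$, and by $CG_{|\alpha|+|\beta|}$ if $P\in\CG$. The same holds when a factor $Z$ in $Z^\alpha$ is replaced by a field $\wt Z$ or by an element of $\CD$.

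\begin{corollary}\sl\label{Ccomm}
For $|\alpha|\leq N$, we have $|[\Lambda\Box_g,Z^\alpha]u|\lesssim\varepsilon r^{-1}G_N+r^{-1-\rho}D_N$.
\end{corollary}

\begin{proof}
The operators $Z_+Z_-$ and $\sum Z_\Omega^2$ commute with every $Z$. By \eqref{small}, $\wt Z(\Lambda r^{-2})\in\varepsilon r^{-2}\CS$. Since $r^{-1}Z_\Omega$ and $r^{-1}$ belong to $\CG$, the second term of \eqref{box} contributes at most $C\varepsilon r^{-1}G_N$. The third one is handled by Lemma \ref{Lmod}.
\end{proof}

\subsection{The time function}

The fields $\wt\Omega$ are not tangent to $\{t=\text{const}\}$, so we change the slices. Let $\chi_0\in C^\infty(\R)$ vanish on $]-\infty,3/2]$ and be equal to $1$ on $[2,+\infty[$. We define on $\R^{1+d}$
\begin{equation*}
\tilde t=t+\chi_0(r/R)\big((q_++q_-)/2-t\big).
\end{equation*}
By \eqref{eik} and \eqref{dq}, $|\tilde t-t|\lesssim\varepsilon r$ and $|d\tilde t-dt|\lesssim\varepsilon$, and the higher derivatives of $\tilde t$ are bounded. For $R$ large, $\tilde t$ is a time function with uniformly spacelike level sets. We put
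\begin{equation*}
\Sigma_s=\{\tilde t=s\},\qquad S_T=\{0\leq\tilde t\leq T\}.
\end{equation*}
Each $\Sigma_s$ is a graph over $\R^d$ and carries the measure $dx$. The mixed norms $L^aL^b$ always refer to this foliation. The symbol $\Vert\cdot\Vert$ denotes the norm of $L^2(S_T)$, and $\Vert\cdot\Vert_A$ that of $L^2(A)$. We also write $B_\varrho$ for the cylinder $\R\times B_\varrho$.

For $r\geq2R$, the functions $(q_--q_+)/2\simeq r$ and $\omega$ are coordinates on $\Sigma_s$. The associated fields are $Y_--Y_+$ and the $\wt\Omega$, and $dx$ is comparable to $r^{2\kappa}$ times the product measure. The Sobolev inequality on $[0,1]\times{\mathbb S}^{d-1}$, applied to $r^\kappa f$, gives
\begin{equation}\label{Sob}
\sup_{\Sigma_s\cap\{r\geq3R\}}r^\kappa|f|\lesssim\sum_{|\alpha|\leq k_d}\Vert Z^\alpha f\Vert_{\Sigma_s\cap\{r\geq2R\}} .
\end{equation}

\section{The wave equation and the two basic estimates}\label{s3}

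In this section and the next, $H^{ij}$ is a given smooth symmetric matrix on $S_T$, and $\Box_H=\Box_g+H^{ij}\partial_i\partial_j$. We put $H_{\ell\ell}=H^{ij}\ell_i\ell_j$ and $h=|\db H|+|\partial_tH_{\ell\ell}|$. We assume that, for a small $\eta>0$,
\begin{equation}\label{Hsmall}
\big\Vert\<x\>(|H|+|\partial H|)+|\partial^2H|\big\Vert_{L^\infty}+\Vert\<x\>^\nu h\Vert_{L^2L^\infty}\leq\eta .
\end{equation}
All functions are real, and compactly supported in $S_T$ when global norms are taken.

\subsection{The multiplier estimate}

Let
\begin{equation*}
k(v)=\<x\>^{-2\nu}|\partial v|^2+\<x\>^{2\nu-2}|\db v|^2+\<x\>^{2\nu-4}v^2
\end{equation*}
and
\begin{equation*}
\CN(v)=\big\Vert|\partial v|+\<x\>^{-1}|v|\big\Vert_{L^\infty L^2}+\Vert k(v)^{1/2}\Vert .
\end{equation*}

\begin{proposition}\sl\label{Pmult}
There is $R_0>0$ such that, for $R$ large and $\eta$ small,
\begin{equation*}
\CN(v)\lesssim\big\Vert\<x\>(|\partial v|+|v|)\big\Vert_{\Sigma_0}+\Vert\<x\>^\nu\Box_Hv\Vert+\Vert\partial v\Vert_{S_T\cap B_{R_0}}+\sup_{0\leq s\leq T}\Vert\partial v\Vert_{\Sigma_s\cap B_{R_0}} .
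\end{equation*}
The constant and $R_0$ do not depend on $R$, $T$, $H$.
\end{proposition}

\begin{proof}
Let $A^{ij}=g^{ij}+H^{ij}$. For a vector field $X$ and a function $w$, we have
\begin{equation}\label{id}
-\partial_i(A^{ij}\partial_jv)\,(Xv+wv)=\partial_iJ^i+K,
\end{equation}
where
\begin{align*}
J^i&=-A^{ij}\partial_jv\,(Xv+wv)+\tfrac12X^iA(dv,dv),\\
K&=A^{ij}\partial_jv\,\big((\partial_iX^l)\partial_lv+(\partial_iw)v\big)+\big(w-\tfrac12\partial_iX^i\big)A(dv,dv)-\tfrac12(XA)(dv,dv).
\end{align*}
We choose the Lipschitz multiplier $X=(a+e)\partial_t+b\partial_r$, $w=\kappa b/r$, with
\begin{equation*}
b=(1+r)^p-1,\qquad a=b+1+(1+r)^{-p},\qquad e=-\tfrac12bH_{\ell\ell}.
\end{equation*}
We have $pb/r\leq b'\leq b/r$, $b''<0$, $a'\geq0$ and $b'-a'=p(1+r)^{-1-p}$. Moreover,
\begin{equation}\label{ebound}
|e|+|\partial e|\lesssim\eta\<x\>^{p-1},\qquad|\db e|\lesssim\<x\>^ph+\eta\<x\>^{p-2}.
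\end{equation}
Since $X=(a-b+e)\partial_t+bL$, we also have $|Xv+wv|\lesssim\<x\>^\nu k(v)^{1/2}$.

$\bullet$ We first take $A=m$ and $e=0$. We move the divergence $\frac12\operatorname{div}_x(v^2\nabla w)$ from $K$ to $J$. We also add to $J$ the divergence free field $\frac12\big(r^{-2\kappa}\partial_r(r^{2\kappa}wv^2),-\omega\,\partial_t(wv^2)\big)$. These two modifications are kept in the general case. The result is
\begin{align*}
K_0&=\tfrac14(b'+a')(Lv)^2+\tfrac14(b'-a')(\partial_tv-\partial_rv)^2+\big(\tfrac br-\tfrac{b'}2\big)|\np v|^2-\tfrac12(\Delta w)v^2,\\
J_0^0&=\tfrac12(a-b)|\partial v|^2+\tfrac b2\big((Lv+\tfrac\kappa rv)^2+|\np v|^2\big)+\tfrac\kappa2\big(\tfrac{b'}r+(\kappa-1)\tfrac b{r^2}\big)v^2 .
\end{align*}
As $\Delta(b/r)=b''/r+(d-3)(b'-b/r)/r^2\leq b''/r$, we get
\begin{equation*}
K_0\gtrsim k(v),\qquad J_0^0\gtrsim|\partial v|^2+b|\db v|^2+\<x\>^{p-2}v^2 .
\end{equation*}
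The spatial part of $J_0$ is
\begin{equation*}
-(a-b)\partial_tv\nabla v+\big(\tfrac b2(|\np v|^2-(Lv)^2)-wvLv\big)\omega-(bLv+wv)\np v+\tfrac12v^2\nabla w,
\end{equation*}
which is bounded by $CJ_0^0$. Since $|d\tilde t-dt|\lesssim\varepsilon$, the flux density of $J_0$ through $\Sigma_s$ is comparable to $J_0^0$ for $R$ large.

$\bullet$ We now estimate the errors in the bulk. We claim that they are all bounded by a constant times
\begin{equation}\label{err}
\<x\>^{-p-\nu}|\partial v|\,k(v)^{1/2}+\eta k(v)+\<x\>^\nu h|\partial v|\,k(v)^{1/2}.
\end{equation}
Consider first the part of $K$ which does not contain $e$. Apart from $-\frac12((a\partial_t+b\partial_r)H)(dv,dv)$, the terms containing $A-m$ are bounded by $C\<x\>^{p-1-\rho}|\partial v|(|\partial v|+\<x\>^{-1}|v|)$. As $\rho=3p$, they are covered by the first term of \eqref{err}. Using $\partial_jv=\ell_j\partial_tv+\db_jv$ and $\partial_t\ell=L\ell=0$, we have
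\begin{align*}
(\partial_tH)(dv,dv)&=\CO\big(h|\partial v|^2+\eta\<x\>^{-1}|\db v||\partial v|\big),\\
b(LH)(dv,dv)&=b(LH_{\ell\ell})(\partial_tv)^2+\CO\big(\<x\>^ph|\db v||\partial v|\big).
\end{align*}
Thus the only term not covered by \eqref{err} is $-\frac12b(LH_{\ell\ell})(\partial_tv)^2$.

The field $e\partial_t$ contributes to $K$ the quantity
\begin{equation*}
-(Le)(\partial_tv)^2+(\db e\cdot\db v)\,\partial_tv-\tfrac12(\partial_te)|\db v|^2+\CO\big(|A-m||\partial e|+|e||\partial A|\big)|\partial v|^2 .
\end{equation*}
Its first term cancels the remaining one, up to $\frac12b'H_{\ell\ell}(\partial_tv)^2=\CO(\eta k(v))$. The others are bounded by \eqref{err}, thanks to \eqref{ebound}. Finally,
\begin{equation*}
\big|\Box_Hv-\partial_i(A^{ij}\partial_jv)\big|\lesssim\<x\>^{-1-\rho}|\partial v|+|\partial_iH^{ij}\partial_jv|\lesssim(\<x\>^{-1-\rho}+h)|\partial v|+\eta\<x\>^{-1}|\db v| .
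\end{equation*}
The product of this with $\<x\>^\nu k(v)^{1/2}$ is again bounded by \eqref{err}. This proves the claim.

The first term of \eqref{err} is at most $\<x\>^{-p}k(v)$. It is absorbed by $K_0$ outside a fixed ball $B_{R_0}$. Inside this ball, it is bounded by a small multiple of $k(v)$ plus $C|\partial v|^2$. The integral of the other two terms is $\CO(\eta\CN(v)^2)$ by \eqref{Hsmall}.

$\bullet$ On the boundary, $|J-J_0|\lesssim\<x\>^{p-\rho}|\partial v|(|\partial v|+\<x\>^{-1}|v|)+\eta|\partial v|^2$. This is absorbed by $J_0^0$ in the same way, up to $C|\partial v|^2$ in $B_{R_0}$. We integrate \eqref{id} over $S_s$, $s\leq T$. The source contributes at most $C\Vert\<x\>^\nu\Box_Hv\Vert\,\CN(v)$. The initial flux is estimated with Hardy's inequality near $x=0$, and the proposition follows.
\end{proof}

\subsection{The high frequency estimate}

The next result bounds the energy in a ball by the incoming energy far away. The proof is an observability argument based on the microlocal defect measures of \cite{Ge}. A related high frequency estimate is proved in \cite{MST}.

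We need some facts on null geodesics, parametrized by $t$. For $r$ large, \eqref{H1} gives $|\dot x|=1+\CO(r^{-\rho})$ and $\ddot x=\CO(r^{-1-\rho})$, so that $\frac{d^2}{dt^2}r^2\geq1$. Hence a ray which leaves a large ball never returns, and then $r$ grows at least linearly. With \eqref{H2}, we deduce that for $R_2$ large and $R_3\gg R_2$:
\begin{itemize}
\item[(a)] the total time spent in $B_{R_2}$ and the integral $\int\<x(t)\>^{-1-\rho}dt$ are bounded, uniformly over all rays;
\item[(b)] a ray followed backward from $B_{R_2}$ reaches $r=2R_3$ within a time $4R_3$, and it spends a time at least $R_3/2$ in $\{R_3<r<2R_3\}$, where $\dot r\leq0$.
\end{itemize}
Limits of time translates of $g$ satisfy \eqref{H1} and \eqref{H2} uniformly, so they have the same properties.

\begin{proposition}\sl\label{Phf}
Fix $R$ and $R_2\geq R$ large, and a smooth matrix $B$ with $|B|+|\partial B|\lesssim\<x\>^{-1-\rho}$. There is $C_2>0$ such that, for all $R_3$ large and all $\eta'>0$, there are $\eta,C'>0$ with the following property. For $s\in\R$, let
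\begin{equation*}
E=\{s\leq\tilde t\leq s+R_3,\ r\leq R_2\},\qquad W=\{s-5R_3<\tilde t<s+R_3+1,\ r<3R_3\}.
\end{equation*}
If $\Vert H\Vert_{C^2(W)}\lesssim\eta$ and the vector $V$ solves $\Box_HV=B\partial V+f$ in $W$, then
\begin{equation*}
\Vert\partial V\Vert_E^2\leq C_2R_3^{-1}\Vert LV\Vert^2_{W\cap\{r>R_3\}}+\eta'\Vert\partial V\Vert_W^2+C'\big(\Vert V\Vert_W^2+\Vert f\Vert_W^2\big).
\end{equation*}
\end{proposition}

\begin{proof}
Suppose this fails for some $R_3$ and $\eta'$. Then there are $s_n$, $H_n\to0$ in $C^2$, and $V_n$ with $\Vert\partial V_n\Vert_W=1$, such that $V_n$ and $f_n$ tend to $0$ in $L^2$ and
\begin{equation*}
\Vert\partial V_n\Vert_E^2\geq\eta'+C_2R_3^{-1}\Vert LV_n\Vert^2_{W\cap\{r>R_3\}} .
\end{equation*}
We translate $t$ by $s_n$. After extraction, $g$ and $\tilde t-s_n$ converge in $C^3$, and $B$ converges uniformly, on compact sets. In the coordinates $(\tilde t-s_n,x)$, the sets $E$ and $W$ are fixed. We may assume that $\partial V_n$ has a defect measure on the cosphere bundle of $W$, and we call $\mu$ its trace. Let $\zeta$ be the covector variable. Let $\psi=(\zeta_0+\omega\cdot\zeta_x)^2/|\zeta|^2$ over $W\cap\{R_3<r<2R_3\}$, and $\psi=0$ elsewhere. Since $E$ is compact,
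\begin{equation}\label{contra}
\mu(E)\geq\eta'+C_2R_3^{-1}\int\psi\,d\mu .
\end{equation}

Let $P(t,x,\zeta)$ be the principal symbol of the limiting wave operator. The equation shows that $\mu$ is carried by $\{P=0\}$. We now commute the equation with a compactly supported scalar pseudo-differential operator of order $1$ and symbol $a$. The contribution of $H_n$ tends to $0$ by Calder\'on's commutator estimate. We obtain
\begin{equation*}
\Big|\int\{P,a\}|\zeta|^{-2}d\mu\Big|\lesssim\int\<x\>^{-1-\rho}|a||\zeta|^{-1}d\mu .
\end{equation*}
On $\{P=0\}$ we have $|\{P,t\}|\simeq|\zeta|$, because $dt$ is uniformly timelike. Let $\Xi$ be the Hamilton field on the null cosphere bundle, normalized by $\Xi t=1$, and let $\phi_\theta$ be its flow. We take $a=a_0|\zeta|^2/\{P,t\}$, with $a_0$ homogeneous of degree $0$. Using $|\partial g|\lesssim\<x\>^{-1-\rho}$, we get
\begin{equation*}
\Big|\int\Xi a_0\,d\mu\Big|\lesssim\int\<x\>^{-1-\rho}|a_0|\,d\mu .
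\end{equation*}
Thus the derivative of $\mu$ along $\Xi$ has a density $\CO(\<x\>^{-1-\rho})$ with respect to $\mu$. By (a), as long as the orbits stay in $W$, the flow changes $\mu$ by a factor which is bounded above and below independently of $R_3$.

By (b), the backward orbit of a null point over $E$ stays in $W$ until it reaches $r=2R_3$. On its incoming part in the annulus,
\begin{equation*}
\zeta_0+\omega\cdot\zeta_x=\zeta_0\big(1-\dot r+\CO(r^{-\rho})\big),
\end{equation*}
so that $\psi\gtrsim1$ there. Integrating along these pieces of orbits and using (a) again,
\begin{equation*}
R_3\,\mu(E)\lesssim\int_E\int\psi\circ\phi_{-\theta}\,d\theta\,d\mu\lesssim\int\psi(z)\,\big|\{\theta;\ \phi_\theta(z)\text{ lies over }E\}\big|\,d\mu(z)\lesssim\int\psi\,d\mu .
\end{equation*}
The constants do not depend on $R_3$ or $\eta'$. If $C_2$ is larger than their product, this contradicts \eqref{contra}.
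\end{proof}

\section{Proof of the linear estimates}\label{s4}

For $r>4R$ we keep the definition \eqref{DG}. For $r\leq4R$ we set $D_k=G_k=\sum_{|\alpha|\leq k+1}|\partial^\alpha u|$. The norm to be estimated is
\begin{equation*}
M(T)=\Vert D_N\Vert_{L^\infty L^2}+\Vert\<x\>^{-\nu}D_N\Vert+\Vert\<x\>^{\nu-1}G_N\Vert .
\end{equation*}
The commuted sources are
\begin{equation*}
f_\alpha=\Lambda^{-1}Z^\alpha(\Lambda\Box_gu)+H^{ij}\partial_i\partial_jZ^\alpha u,\qquad
f'_\alpha=\partial^\alpha\Box_gu+H^{ij}\partial_i\partial_j\partial^\alpha u .
\end{equation*}
Given $R'\geq4R$ and $T_1\geq2$, we put
\begin{align*}
F&=\Vert\<x\>^\nu\Box_gu\Vert+\sum_{|\alpha|\leq N}\big(\Vert r^\nu f_\alpha\Vert_{S_T\cap\{r\geq3R\}}+\Vert f'_\alpha\Vert_{S_T\cap B_{R'}}\big),\\
I&=\sup_{0\leq s\leq T_1}\sum_{|\alpha|\leq N+1}\Vert\<x\>^{N+1}\partial^\alpha u\Vert_{\Sigma_s}.
\end{align*}

\begin{theorem}\sl\label{Tlin}
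Assume \eqref{H1}, \eqref{H2} and \eqref{H3}. There are $R,R',T_1,\eta,C>0$ such that, if $T\geq T_1$ and \eqref{Hsmall} holds, every smooth $u$ with compact support in $S_T$ satisfies
\begin{equation*}
M(T)\leq C(I+F).
\end{equation*}
\end{theorem}

\begin{proof}
The vector $V=(\partial^\alpha u)_{|\alpha|\leq N}$ solves $\Box_HV=B\partial V+f'$, with $f'=(f'_\alpha)$. The matrix $B$ comes from the commutators $[\Box_g,\partial^\alpha]$ and is as in Proposition \ref{Phf}. The usual energy inequality in truncated cones gives $c>0$ such that, for $2\leq s\leq T$ and $\varrho>0$,
\begin{equation}\label{loc}
\Vert\partial V\Vert_{\Sigma_s\cap B_\varrho}\lesssim\Vert\partial V\Vert_{\{s-2\leq\tilde t\leq s-1\}\cap B_{\varrho+c}}+\Vert f'\Vert_{S_T\cap B_{\varrho+c}} .
\end{equation}
The same inequality holds with $(u,\Box_Hu)$ in place of $(V,f')$. We will choose $R$ first, then $R_2,R_3,R',T_1$, and $\eta$ last.

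$\bullet$ \emph{The lowest order.} Let $\theta(\tilde t)$ vanish near $\tilde t\leq0$ and be equal to $1$ for $\tilde t\geq1$. By causality, $\theta u$ coincides in $S_T$ with the forward solution whose source is ${\bf 1}_{S_T}\Box_g(\theta u)$. By density, \eqref{H3} applies to this source. Hence $\Vert\partial u\Vert_{S_T\cap B_\varrho}\leq C_\varrho(I+F)$ for every $\varrho$. Note that $\Vert\<x\>^\nu\Box_Hu\Vert\lesssim F$, from the terms $\alpha=0$ in $F$. Then \eqref{loc} for $u$ and Proposition \ref{Pmult} give
\begin{equation}\label{low}
\CN(u)\lesssim I+F .
\end{equation}

$\bullet$ \emph{The exterior region.} Let $M_{\rm ext}$ and $M_{\rm loc}$ be defined as $M$, with the norms restricted to $r>4R$ and to $r\leq4R$. Let $\chi(r)$ vanish for $r\leq3R$ and be equal to $1$ for $r\geq4R$. Since $\nu-1-\rho\leq-\nu$, we have $M_{\rm ext}\leq C\sum_{|\alpha|\leq N}\CN(\chi Z^\alpha u)$, with $C$ independent of $R$. Moreover,
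\begin{equation*}
\Box_H(\chi Z^\alpha u)=\chi f_\alpha+\chi\Lambda^{-1}[\Lambda\Box_g,Z^\alpha]u+[\Box_H,\chi]Z^\alpha u .
\end{equation*}
For $r\leq4R$, the last two terms are bounded by $C_RD_N$. For $r>4R$, Corollary \ref{Ccomm} gives
\begin{equation*}
r^\nu|[\Lambda\Box_g,Z^\alpha]u|\lesssim\varepsilon r^{\nu-1}G_N+r^{-2p}r^{-\nu}D_N .
\end{equation*}
We apply Proposition \ref{Pmult} to $\chi Z^\alpha u$. Its local terms vanish if $R\geq R_0$. Thus
\begin{equation*}
M_{\rm ext}\leq CR^{-2p}M_{\rm ext}+C_R(I+F+M_{\rm loc}),
\end{equation*}
with $C$ independent of $R$. We now fix $R$ so large that the first term can be absorbed. Let $R_2=4R+c$. Estimating $M_{\rm loc}$ by \eqref{loc} and \eqref{low}, we obtain
\begin{equation}\label{red}
M\leq C_1\big(I+F+\Vert\partial V\Vert_{S_{T-1}\cap B_{R_2}}\big).
\end{equation}
The constant $C_1$ does not depend on the choice of $R'\geq R_2$ and $T_1\geq2$, since $F$ and $I$ increase with these parameters.

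$\bullet$ \emph{The interior region.} Let $R_3$ be large, $R'=3R_3$ and $T_1=6R_3+2$. We cover $\{5R_3\leq\tilde t\leq T-1\}\cap B_{R_2}$ by sets $E$ as in Proposition \ref{Phf}. This can be done so that the associated sets $W$ lie in $S_T$ and overlap a number of times bounded independently of $R_3$ and $T$. The part $\tilde t\leq5R_3$ is controlled by $I$. Summing, we get
\begin{multline}\label{sum}
\Vert\partial V\Vert_{S_{T-1}\cap B_{R_2}}\leq CR_3^{-1/2}\Vert LV\Vert_{S_T\cap\{R_3<r<3R_3\}}+C\sqrt{\eta'}\,\Vert\partial V\Vert_{S_T\cap B_{R'}}\\
+C(R_3,\eta')\big(I+F+\Vert V\Vert_{S_T\cap B_{R'}}\big),
\end{multline}
with $C$ independent of $R_3$ and $\eta'$.

We have $L\in\CG$ and $[L,\partial_j]\in r^{-1}\CD\subset\CG$. So Lemma \ref{Lmod} gives $|LV|\lesssim G_N$ for $r>4R$. The first term on the right of \eqref{sum} is therefore at most
\begin{equation*}
CR_3^{-1/2}R_3^{1-\nu}M=CR_3^{-p/2}M .
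\end{equation*}
We fix $R_3$ so that this is less than $M/(4C_1)$. Since $\Vert\partial V\Vert_{S_T\cap B_{R'}}\leq C(R_3)M$, we can next fix $\eta'$ so that the second term is less than $M/(4C_1)$. This determines $\eta$. Finally, by interpolation and \eqref{low}, for all $\eta''>0$,
\begin{equation*}
\Vert V\Vert_{S_T\cap B_{R'}}\leq\eta''\Vert\partial V\Vert_{S_T\cap B_{R'}}+C_{\eta''}\Vert u\Vert_{S_T\cap B_{R'}}\leq\eta''C(R_3)M+C'_{\eta''}(I+F),
\end{equation*}
uniformly in $T\geq T_1$. For $\eta''$ small, \eqref{red} and \eqref{sum} prove the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The proof above applies with the same constants to any initial slice $\Sigma_{s_0}$. We take $H=0$, and $s_0$ so negative that $u$ vanishes for $\tilde t\leq s_0+T_1$. Then $I=0$. By Lemma \ref{Lmod}, $F$ is bounded by the right hand side in Theorem \ref{T2}. It remains to let $T\to+\infty$.
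\end{proof}

\section{Proof of the nonlinear result}\label{s5}

We take $N=2k_d+1$, which is the value in Theorem \ref{T1}, and we fix the parameters given by Theorem \ref{Tlin}. Constants may now depend on them. To treat all dimensions together, we put
\begin{equation*}
E_k=G_k\quad\text{if }d=3,\qquad E_k=D_k\quad\text{if }d\geq4 .
\end{equation*}
If $d\geq4$, then $\nu-\kappa\leq-\nu$. In all cases we thus have $G_k\lesssim E_k$ and $\Vert\<x\>^{\nu-\kappa}E_N\Vert\leq M$.

\begin{lemma}\sl\label{Lprod}
We have
\begin{equation}\label{pt}
\Vert\<x\>^\kappa D_{k_d+1}\Vert_{L^\infty}+\Vert\<x\>^\nu E_{k_d+1}\Vert_{L^2L^\infty}\lesssim M .
\end{equation}
If $k,k'\leq N$ and $k+k'\leq N+1$, then $\Vert\<x\>^\nu D_kE_{k'}\Vert\lesssim M^2$.
\end{lemma}

\begin{proof}
The first estimate follows from \eqref{Sob} and Lemma \ref{Lmod} for $r>4R$, and from the usual Sobolev inequality for $r\leq4R$. For the second one, either $k$ or $k'$ is at most $k_d+1$. Accordingly, the norm is bounded by
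\begin{equation*}
\Vert\<x\>^\kappa D_k\Vert_{L^\infty}\Vert\<x\>^{\nu-\kappa}E_N\Vert\qquad\text{or by}\qquad\Vert D_N\Vert_{L^\infty L^2}\Vert\<x\>^\nu E_{k'}\Vert_{L^2L^\infty}.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\sl\label{Lnl}
Let $u$ solve the equation in \eqref{NLW} on $S_T$, with $M=M(T)$ small. Assume \eqref{N} if $d=3$. Then $H=H(t,x,\partial u)$ satisfies \eqref{Hsmall} with $\eta\lesssim M$, and $F\lesssim M^2$.
\end{lemma}

\begin{proof}
On bounded sets in $x$, all the estimates follow from the Leibniz rule and Lemma~\ref{Lprod}. In particular, $f'_\alpha=\partial^\alpha Q-[\partial^\alpha,H^{ij}]\partial_i\partial_ju$ is bounded by products $D_kD_{k'}$ with $k,k'\leq N$ and $k+k'\leq N+1$. So we work in $r\geq3R$.

For $|\alpha|\leq N$, we claim that
\begin{equation}\label{coef}
|\wt Z^\alpha H|\lesssim D_{|\alpha|},\qquad|\wt Z^\alpha H_{\ell\ell}|\lesssim E_{|\alpha|},\qquad|\wt Z^\alpha Q|\lesssim\sum_{k+k'\leq|\alpha|}D_kE_{k'} .
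\end{equation}
In each term given by the chain rule, at most one factor $\wt Z^\beta\partial u$ has $|\beta|>k_d$. By \eqref{pt}, the other factors are bounded by $CMr^{-\kappa}$. This proves the first inequality, and all three if $d\geq4$.

Let $d=3$. In the part of $H_{\ell\ell}$ which is linear in $\partial u$, and in the quadratic part of $Q$, we insert $\partial_j=\ell_j\partial_t+\db_j$. Each resulting term contains a factor $\db u$, or else it contains one of the coefficients in \eqref{N}. These coefficients are in $r^{-\rho}\CS$, and $r^{-\rho}\partial_t\in\CG$. So each term has a factor $Pu$ with $P\in\CG$, and Lemma \ref{Lmod} applies. The terms of higher degree have an additional factor bounded by $r^{-1}$, and $r^{-1}D_k\lesssim G_k$. This proves \eqref{coef}.

We deduce that $|H|+|\partial H|+|\partial^2H|\lesssim D_2$ and $|\partial_tH_{\ell\ell}|\lesssim E_1$. Also, $|\db H|\lesssim|\db\partial u|+r^{-1}|\partial u|\lesssim G_1$. Thus \eqref{Hsmall} follows from \eqref{pt}.

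To estimate $F$, we use the identity
\begin{equation}\label{dec}
H^{ij}\partial_i\partial_j=H_{\ell\ell}\partial_t^2+H^{ij}\big(\ell_j\partial_t\db_i+\partial_i\db_j+(\partial_i\ell_j)\partial_t\big).
\end{equation}
Each operator in the parentheses belongs to $\CG$ or is a product $PP'$ with $P\in\CD$ and $P'\in\CG$. By Lemma \ref{Lmod}, commutation with $Z$ preserves the sums of such operators. It also preserves the sums of products of two elements of $\CD$. The equation gives
\begin{equation*}
\Lambda f_\alpha=Z^\alpha(\Lambda Q)-[Z^\alpha,\Lambda H^{ij}\partial_i\partial_j]u .
\end{equation*}
We expand the commutator using \eqref{dec}. In each term, $\beta$ fields fall on a coefficient and a second order operator of one of these types acts on $Z^\gamma u$, where $|\gamma|\leq|\alpha|-1$ and $|\beta|+|\gamma|\leq|\alpha|$. By \eqref{coef}, such a term is bounded by $CE_{|\beta|}D_{|\gamma|+1}$ or by $CD_{|\beta|}G_{|\gamma|+1}$. In the same way, $|\Box_gu|\lesssim E_0D_1+D_0G_1$. Lemma \ref{Lprod} now gives $F\lesssim M^2$.
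\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We use the classical local theory (see \cite[Chapter VI]{Ho}). We first pass from $\{t=0\}$ to the slices $\Sigma_s$, $0\leq s\leq T_1$. They lie in the region $|t|\leq T_1+C\varepsilon r$. For $\varrho$ large, the part $\varrho\leq r\leq2\varrho$ of this region is in the domain of dependence of $\{t=0,\ \varrho/2\leq r\leq3\varrho\}$. There, the derivatives of $g$ are $\CO(\varrho^{-1})$, the time interval has length $\CO(\varrho)$, and the data have size $\CO(\delta\varrho^{-N-2})$. So the energy estimates for $\partial^\alpha u$, $1\leq|\alpha|\leq N+1$, hold with constants independent of $\varrho$. The estimate of $u$ itself loses a factor $\varrho$. The remaining bounded part is covered by local existence for small data. Hence, for $\delta$ small, $u$ exists in the whole region, and summation over dyadic $\varrho$ gives
\begin{equation*}
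I\lesssim\delta,\qquad M(T_1)\lesssim\delta .
\end{equation*}
These weighted bounds also give \eqref{decay} in this region.

We continue the solution along the slices $\Sigma_s$. By finite speed of propagation, $u$ has compact support in each $S_T$ on which it exists, and $M(T)$ is continuous. As long as $M(T)$ is smaller than a fixed constant, Lemma \ref{Lnl} and Theorem \ref{Tlin} give
\begin{equation*}
M(T)\leq C\big(\delta+M(T)^2\big).
\end{equation*}
For $\delta$ small, the continuity argument yields $M(T)\lesssim\delta$ on the whole interval of existence. By \eqref{pt}, $\partial u$ and $\partial^2u$ remain small. The continuation criterion, applied in the coordinates $(\tilde t,x)$, shows that $u$ exists and is smooth for all $\tilde t\geq0$. Together with the initial region, this covers $\{t\geq0\}$. Uniqueness is part of the local theory, and \eqref{decay} follows from the bound on $M$ and from \eqref{pt}.
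\end{proof}

\appendix

\section{The eikonal equation}\label{sA}

Here we prove Proposition \ref{Peik}. By time reversal, it is enough to construct $\tau=\tau_+$. We impose $\tau=0$ for $r=R$ and write $\tau=r\,y(s,\omega,q)$ with $s=\log r$. The symbol $\nabla$ is the gradient on ${\mathbb S}^{d-1}$, and $\Vert\cdot\Vert_j$ is the norm of $H^j({\mathbb S}^{d-1})$.

For $g=m$, the hypersurface $t=q+r+\tau$ is null if $(1+y+\partial_sy)^2+|\nabla y|^2=1$. For $r$ large and $(y,\nabla y)$ small, the implicit function theorem puts the equation for $g$ in the form
\begin{equation}\label{HJ}
\partial_sy+y=K(s,\omega,y,\nabla y,q):=\sqrt{1-|\nabla y|^2}-1+K_1(s,\omega,y,\nabla y,q).
\end{equation}
The function $K_1$ depends on $q$ and $y$ only through the point $t=q+e^s(1+y)$ at which $g$ is evaluated. By \eqref{H1}, any derivative of $K_1$ containing $k\geq0$ differentiations in $q$ is $\CO(e^{-(\rho+k)s})$.

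Equation \eqref{HJ} is a scalar first order equation, so it has local smooth solutions, which depend smoothly on $q$. Fix $j$ large. We differentiate \eqref{HJ} $j$ times on the sphere. The top order term is the transport term with velocity $\partial K/\partial(\nabla y)$, which we integrate by parts. As long as $\Vert y\Vert_j$ is small, this gives
\begin{equation*}
\frac d{ds}\Vert y\Vert_j\leq-\Vert y\Vert_j+C\big(\Vert y\Vert_j^2+e^{-\rho s}\big).
\end{equation*}
Since $\rho<1$ and $y=0$ at $s=\log R$, a continuity argument shows that, for $R$ large, $y$ exists for all $s\geq\log R$ and
\begin{equation*}
\Vert y\Vert_j\lesssim e^{-\rho s},
\end{equation*}
uniformly in $q$ and $R$. By \eqref{HJ}, the derivatives of $y$ in $s$ satisfy the same bound, with a loss of one angular derivative each. This is the first estimate in \eqref{eik}.

Now let $y_k=\partial_q^k\tau=e^s\partial_q^ky$, $k\geq1$. It vanishes at $s=\log R$ and solves
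\begin{equation}\label{tr}
\partial_sy_k=\frac{\partial K}{\partial(\nabla y)}\cdot\nabla y_k+\frac{\partial K}{\partial y}\,y_k+\varphi_k .
\end{equation}
The two coefficients are $\CO(e^{-\rho s})$, together with their derivatives in $(s,\omega)$. We have $\varphi_1=e^s\partial_qK_1=\CO(e^{-\rho s})$. For $k\geq2$, $e^{-s}\varphi_k$ is a sum of terms, each of which contains at least two of the following: a differentiation of $K_1$ in $q$, or a factor $\partial_q^iy$ or $\partial_q^i\nabla y$ with $1\leq i<k$. By induction on $k$, each of these gains a factor $e^{-s}$. Thus $\varphi_k=\CO(e^{-\rho s})$ in all cases. The energy estimate for \eqref{tr} gives
\begin{equation*}
\Vert y_k\Vert_{j-k-1}\lesssim\int_{\log R}^{\infty}e^{-\rho s}ds\lesssim\varepsilon .
\end{equation*}
Going back to \eqref{tr}, all the derivatives of $y_k$ containing at least one $\partial_s$ are $\CO(e^{-\rho s})$, up to an order which grows with $j$. Since $r\partial_r=\partial_s$ and $e^{-\rho s}\leq\varepsilon$, these are the last two estimates in \eqref{eik}.

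\end{document}
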